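\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\XX}{\mathfrak X}
\newcommand{\YY}{\mathfrak Y}
\newcommand{\ZZ}{\mathfrak Z}
\newcommand{\Str}{\mathfrak S}
\newcommand{\LX}{\mathrm L\mathfrak X}
\newcommand{\BS}{[S^1\backslash *]}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\operatorname{Hom}}

\title{The string bracket of an oriented stack: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ginot and Noohi proved that the shifted $S^1$-equivariant homology of the free loop stack of an oriented Hurewicz stack is a graded Lie algebra, and that the transfer is a Lie algebra homomorphism. We give a short proof, over any coefficient ring. It uses neither the general theory of group actions on stacks nor the Gysin exact sequence.
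\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Chas and Sullivan \cite{CS} discovered a graded Lie bracket on the $S^1$-equivariant homology of the free loop space of a closed oriented manifold. Ginot and Noohi \cite{GN} extended it to oriented stacks, a class which includes oriented orbifolds. The purpose of this note is to give a short proof of their main theorem \cite[Theorem 0.1]{GN}, which reads as follows. (The transfer is recalled in Section~\ref{S:transfer}, and the signs in Section~\ref{S:string}.)

\begin{thm}\label{T:main}
Let $\XX$ be an oriented Hurewicz stack of dimension $d$, with free loop stack $\LX$. Write $q\colon\LX\to[S^1\backslash\LX]$ for the quotient map and $T\colon H^{S^1}_*(\LX)\to H_{*+1}(\LX)$ for the transfer.
\begin{enumerate}
\item[(i)] The module $H_*^{S^1}(\LX)[2-d]$ is a graded Lie algebra with bracket
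\[ \{x,y\}=(-1)^{|x|}\,q_*(Tx\star Ty). \]
\item[(ii)] The map $T\colon H_*^{S^1}(\LX)[2-d]\to H_*(\LX)[1-d]$ is a homomorphism to the Lie algebra underlying the Batalin--Vilkovisky algebra of $\LX$.
\end{enumerate}
\end{thm}

The proof in \cite{GN} first develops weak group actions on stacks and their quotients (\S\S3, 4, 6 there). It then establishes the Gysin sequence of an $S^1$-stack, which involves identifying the transfer, defined by bivariant theory, with a connecting homomorphism (\S8). For the Jacobi identity it refers to \cite{CS}.

The present proof rests on a single formula. A map $f\colon U\to[S^1\backslash\LX]$ from a space amounts to a circle bundle $p\colon P\to U$ and a map $\chi\colon P\to\XX$. A point of $P$ parametrizes the fiber through it, so it determines a loop in $\XX$. This gives a map $\hat\chi\colon P\to\LX$, and
\[ T\circ f_*=\hat\chi_*\circ p^!, \]
where $p^!$ is the transfer of $p$. Taking $P$ trivial shows that $Tq_*$ is the Batalin--Vilkovisky (BV) operator. Taking $U$ of dimension $n$ shows that $q_*T$ vanishes in degree $n$, because $H_{n+1}(U)=0$. The Jacobi identity is then the image of the BV identity under $q_*$.

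Several ingredients come from earlier work. The description of the quotient by pairs $(P,\chi)$ is in \cite[\S6.2]{GN}, where it is deduced from the general theory; here it is checked directly and takes the place of that theory. The computation of $Tq_*$ by base change is a variant of the one in \cite[\S8.2]{GN}. The passage from a BV algebra to a Lie bracket is due to Chas and Sullivan \cite[Theorem 6.1]{CS}. That it needs only the two composites $Tq_*$ and $q_*T$ is recorded by Chen and Gan \cite[Proposition 24]{CG}, following Chen \cite[Theorem 8.5]{Chen}. Restricting to a skeleton is a standard device in algebraic topology; its use here is to replace the Gysin sequence.

No result of \cite{GN} is used. We quote only facts on which the statement of Theorem~\ref{T:main} already depends: the existence of loop stacks and classifying spaces \cite{Mapping,Homotopy}, Gysin maps with their formal properties, and the non-equivariant BV algebra of Behrend, Ginot, Noohi and Xu \cite{BGNX}. The other results of \cite{GN}, on general weak actions and on Goldman brackets, are not treated.

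\medskip
\noindent{\em Plan of the paper}

\smallskip
Sections~\ref{S:notation} and~\ref{S:review} contain conventions and background. Section~\ref{S:quotient} describes the quotient stack and shows that it is topological. The two composites are computed in Section~\ref{S:transfer}, and Theorem~\ref{T:main} is deduced in Section~\ref{S:string}.

\section{Notation and conventions}\label{S:notation}

Spaces are compactly generated, stacks are taken for the open cover topology, and cartesian means $2$-cartesian. A circle bundle is a locally trivial principal $S^1$-bundle. Homology has coefficients in an arbitrary commutative ring $k$, and $V[m]_i=V_{i-m}$ for a graded $k$-module $V$. A graded Lie algebra is a graded module with a bilinear bracket of degree $0$ such that
\begin{align}
\{y,x\}&=-(-1)^{|x||y|}\{x,y\},\label{eq:skew}\\
\{x,\{y,z\}\}&=\{\{x,y\},z\}+(-1)^{|x||y|}\{y,\{x,z\}\}.\label{eq:jacobi}
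\end{align}

\section{Review of stacks}\label{S:review}

\subsection{Homology of topological stacks}

A stack $\ZZ$ is \emph{topological} if it has an atlas, that is, a representable epimorphism from a space. Such a stack has a \emph{classifying space}: a map $Z\to\ZZ$ from a space whose base change to any space is a weak equivalence \cite[Theorem 6.3]{Homotopy}. One sets $H_*(\ZZ)=H_*(Z)$. This is functorial in $\ZZ$, and $2$-isomorphic maps induce the same homomorphism.

\begin{lem}\label{L:skeleton}
For each topological stack $\ZZ$ and each $n\ge0$ there are a CW complex $K$ of dimension at most $n$ and a map $K\to\ZZ$ which is surjective on $H_n$.
\end{lem}

\begin{proof}
Take the $n$-skeleton of a CW approximation to a classifying space.
\end{proof}

\subsection{Loop stacks}\label{SS:loops}

The free loop stack of a topological stack $\XX$ is given by $\LX(U)=\Hom(S^1\times U,\XX)$. It is again topological \cite[Theorem 4.2]{Mapping}. For a map $g\colon U\to S^1$, let $m_g(z,t)=(zg(t),t)$ be the corresponding automorphism of $S^1\times U$. The rule $g\cdot\gamma=\gamma\circ m_g$ defines the rotation action $\mu\colon S^1\times\LX\to\LX$, and hence the operator
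\[ D\colon H_n(\LX)\to H_{n+1}(\LX),\qquad Da=\mu_*([S^1]\times a). \]

The quotient $[S^1\backslash\LX]$ is, by definition, the stackification of the \emph{action prestack}. The objects of this prestack over $U$ are those of $\LX(U)$, and an arrow $\gamma\to\gamma'$ is a map $g\colon U\to S^1$ together with a $2$-isomorphism $\gamma\Rightarrow g\cdot\gamma'$. In the same way, $\BS$ is the stack of circle bundles.

\subsection{Gysin maps}\label{SS:gysin}

The map $*=[S^1\backslash S^1]\to\BS$ has an orientation class $\theta$ in bivariant theory, which restricts on the fiber to $[S^1]$ \cite[Proposition 8.32]{BGNX}. Let $u\colon\ZZ\to\BS$ be a map of topological stacks and let $p\colon\YY\to\ZZ$ be the pullback of $*\to\BS$ along $u$. Multiplication by $u^*\theta$ is the \emph{Gysin map}
\[ p^!\colon H_n(\ZZ)\to H_{n+1}(\YY). \]
Gysin maps commute with pushforward and with cross products \cite[\S\S9.1--9.2]{BGNX}. We need this only in the following form.
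\begin{enumerate}
\item[(G1)] If $p'\colon\YY'\to\ZZ'$ is the pullback of $p$ along $f\colon\ZZ'\to\ZZ$, and $\tilde f\colon\YY'\to\YY$ is the projection, then $p^!f_*=\tilde f_*\,p'^{\,!}$.
\item[(G2)] For a trivial bundle $p\colon S^1\times K\to K$ one has $p^!w=[S^1]\times w$.
\end{enumerate}

\section{Quotient stack of the rotation action}\label{S:quotient}

Let $\XX$ be a topological stack. For a space $U$, let $\Str(U)$ be the following groupoid. Its objects are pairs $(P,\chi)$, where $p\colon P\to U$ is a circle bundle and $\chi\colon P\to\XX$ is any map. An arrow $(P,\chi)\to(P',\chi')$ is an isomorphism of bundles $h\colon P\to P'$ together with a $2$-isomorphism $\chi\Rightarrow\chi'\circ h$. Circle bundles glue along open covers, and so do maps to $\XX$. Therefore $\Str$ is a stack.

There are maps
\[ q\colon\LX\to\Str,\quad \gamma\mapsto(S^1\times U,\gamma),
\qquad\qquad u\colon\Str\to\BS,\quad (P,\chi)\mapsto P. \]
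Given $(P,\chi)$, let $\hat\chi\colon P\to\LX$ be the family of loops
\[ S^1\times P\to\XX,\qquad (z,s)\mapsto\chi(zs). \]

\begin{prop}\label{P:quotient}
The stack $\Str$ is the quotient $[S^1\backslash\LX]$, with quotient map $q$, and it is topological. For every map $f=(P,\chi)\colon U\to\Str$, both squares below are cartesian:
\begin{equation}\label{eq:squares}
\vcenter{\xymatrix{
P\ar[r]^{\hat\chi}\ar[d]_p & \LX\ar[r]\ar[d]^q & {*}\ar[d]\\
U\ar[r]_f & \Str\ar[r]_-u & \BS.
}}
\end{equation}
\end{prop}

\begin{proof}
The automorphisms of the trivial bundle are exactly the maps $m_g$. Hence the pairs $(S^1\times U,\gamma)$ span a full subprestack of $\Str$ which is the action prestack. Every object of $\Str$ is locally isomorphic to such a pair, so $\Str$ is the stackification.

A pair $(P,\chi)$ with a trivialization of $P$ is the same as a family of loops, so the right square is cartesian. For a map $v\colon V\to U$, the trivializations of $v^*P$ are the maps $(z,t)\mapsto z\,s(t)$, where $s\colon V\to P$ lifts $v$. The family of loops given by this trivialization is $\hat\chi\circ s$. So the left square is cartesian too.

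Thus every base change of $q$ to a space is a circle bundle, and $q$ is a representable epimorphism. Composing it with an atlas of $\LX$ gives an atlas of $\Str$.
\end{proof}

In particular the equivariant homology $H_*^{S^1}(\LX):=H_*(\Str)$ is defined.

\section{The transfer map}\label{S:transfer}

\begin{defn}[{\cite[\S8.1]{GN}}]
The \emph{transfer} $T\colon H_n^{S^1}(\LX)\to H_{n+1}(\LX)$ is the Gysin map $q^!$ of the right square in \eqref{eq:squares}.
\end{defn}

By (G1) applied to the left square, every map $f=(P,\chi)\colon U\to\Str$ satisfies
\begin{equation}\label{eq:formula}
Tf_*=\hat\chi_*\,p^!.
\end{equation}

\begin{prop}\label{P:composites}
For every topological stack $\XX$ we have $q_*T=0$ and $Tq_*=D$.
\end{prop}

\begin{proof}
Let $x\in H_n(\Str)$. By Lemma~\ref{L:skeleton} we can write $x=f_*w$, where $f=(P,\chi)\colon K\to\Str$ and $K$ is a CW complex of dimension at most $n$. By \eqref{eq:formula} and \eqref{eq:squares},
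\[ q_*Tx=q_*\hat\chi_*\,p^!w=f_*(p_*p^!w). \]
This is zero, since $p_*p^!w$ lies in $H_{n+1}(K)=0$.

Next let $a\in H_n(\LX)$, and use the same lemma to write $a=\gamma_*w$ with $\gamma\colon K\to\LX$. The map $f=q\circ\gamma$ is the pair $(S^1\times K,\gamma)$. For this pair $\hat\chi$ is the family $(z,(g,t))\mapsto\gamma(zg,t)$, that is, $\hat\chi=\mu\circ(\id\times\gamma)$. By \eqref{eq:formula} and (G2),
\[ Tq_*a=\mu_*(\id\times\gamma)_*([S^1]\times w)=\mu_*([S^1]\times a)=Da. \qedhere \]
\end{proof}

\section{Equivariant string topology}\label{S:string}

\subsection{The Batalin--Vilkovisky algebra of the loop stack}

From now on $\XX$ is an oriented Hurewicz stack of dimension $d$ in the sense of \cite{BGNX}; for example, it may be any oriented differentiable stack. These hypotheses enter only through the following theorem, which supplies the BV algebra named in Theorem~\ref{T:main}. We write $ab$ for the loop product $a\star b$ and keep the signs of \cite[\S9]{GN}.

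\begin{thm}[{\cite[Theorem 13.2]{BGNX}}]\label{T:BV}
The module $B=H_*(\LX)[-d]$, with the loop product and the operator $D$, is a (not necessarily unital) BV algebra. That is, the product is associative and graded commutative, $D^2=0$, and
\begin{equation}\label{eq:BV}
\begin{split}
D(abc)={}&D(ab)c+(-1)^{|a|}aD(bc)+(-1)^{(|a|+1)|b|}\,bD(ac)\\
&-D(a)bc-(-1)^{|a|}aD(b)c-(-1)^{|a|+|b|}abD(c).
\end{split}
\end{equation}
\end{thm}

Here $|a|$ is the degree in $B$. The underlying graded Lie algebra is $B[1]=H_*(\LX)[1-d]$, with bracket
\begin{equation}\label{eq:bracket}
[a,b]=(-1)^{|a|+1}\bigl(D(ab)-D(a)b-(-1)^{|a|}aD(b)\bigr).
\end{equation}
This is the usual bracket of a BV algebra \cite{Getzler}, transported along the shift $a\mapsto(-1)^{|a|}a$ as in \cite[\S9.1]{GN}.

\subsection{Lie algebra structure on the equivariant homology}

For $x\in H_n^{S^1}(\LX)$, let $|x|=n+2-d$ be its degree in $H_*^{S^1}(\LX)[2-d]$. Then $Tx$ has degree $|x|-1$ in $B$. Hence both the bracket $\{-,-\}$ and the map in Theorem~\ref{T:main}(ii) have degree $0$.

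\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $x,y,z$ be homogeneous, and put $a=Tx$, $b=Ty$, $c=Tz$. Proposition~\ref{P:composites} gives
\[ DT=Tq_*T=0,\qquad q_*D=q_*Tq_*=0. \]
In particular $Da=Db=Dc=0$. Using $Tq_*=D$ and \eqref{eq:bracket}, we get
\begin{equation}\label{eq:hom}
T\{x,y\}=(-1)^{|x|}D(ab)=[Tx,Ty].
\end{equation}
So $T$ preserves brackets, and it remains to prove (i).

Graded commutativity gives
\[ \{y,x\}=(-1)^{|y|+(|x|-1)(|y|-1)}q_*(ab)=-(-1)^{|x||y|}\{x,y\}, \]
which is \eqref{eq:skew}. By \eqref{eq:hom}, the three iterated brackets in \eqref{eq:jacobi} are
\begin{align*}
\{\{x,y\},z\}&=(-1)^{|y|}\,q_*\bigl(D(ab)c\bigr),\\
\{x,\{y,z\}\}&=(-1)^{|x|+|y|}\,q_*\bigl(aD(bc)\bigr),\\
\{y,\{x,z\}\}&=(-1)^{|x|+|y|}\,q_*\bigl(bD(ac)\bigr).
\end{align*}
Since $D$ kills $a$, $b$ and $c$, the identity \eqref{eq:BV} reduces to
\[ D(abc)=D(ab)c-(-1)^{|x|}aD(bc)+(-1)^{|x||y|+|x|}\,bD(ac). \]
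Apply $(-1)^{|y|}q_*$ to both sides. As $q_*D=0$, the result is
\[ 0=\{\{x,y\},z\}-\{x,\{y,z\}\}+(-1)^{|x||y|}\{y,\{x,z\}\}, \]
which is \eqref{eq:jacobi}.
\end{proof}

\end{document}
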